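# The diagram method for polyhedra with acute angles in Lobachevsky spaces: a proof by plane angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Nikulin's diagram method bounds the dimension of an elliptic face of a polyhedron with acute angles by $96(C_1+C_2/3)+68$. Its proof rests on Khovanskii's inequalities and on Prokhorov's analysis of faces of dimensions three and four. We give a short proof which uses neither and yields the stronger bound $19(C_1+C_2)+21$. The proof counts plane angles, treats finite and infinite vertices alike, and needs no classification of diagrams.

**Contents**

0\. Introduction

§1. Polyhedra with acute angles and the main theorem

- 1.1. Notation and classical facts
- 1.2. The main theorem
- 1.3. Cutting a product of simplices
- 1.4. The proof of Theorem 1.2.1

§2. Parabolic and hyperbolic polyhedra

§3. Application to algebraic surfaces

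## 0. Introduction

The diagram method bounds the dimension of a polyhedron with acute angles in terms of its Gram graph. It grew out of the work of Nikulin [9], Vinberg [13], Khovanskii [6] and Prokhorov [12] on reflection groups. Nikulin [10] stated it for arbitrary polyhedra with acute angles, and in this form it applies to algebraic surfaces (see also Alexeev [1]).

The central statement is [10, Theorem 1.4.0]. It concerns a face $\gamma$ which is the convex hull of finitely many points, possibly at infinity. One assumes that the Lanner subgraphs attached to $\gamma$ have diameter at most $d$. One also assumes that the graph of each edge of $\gamma$ has, per vertex, at most $C_1$ pairs at distance $\le d$ and at most $C_2$ pairs at distance between $d+1$ and $2d+1$. The conclusion is
$$\dim\gamma<96(C_1+C_2/3)+68 .$$
We prove the following; the exact statement is Theorem 1.2.1.

**Theorem.** *Under the same hypotheses, $\dim\gamma<19(C_1+C_2)+21$.*

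The difficulty lies in the infinite vertices. For compact $\gamma$ one can use Vinberg's count of weighted plane angles, but at an infinite vertex every plane angle may carry weight. The proof in [10] therefore follows [12] and weights the dihedral angles of three-dimensional faces. It needs:

- Khovanskii's extension of Nikulin's inequalities to non-simple polyhedra;
- the list of three-dimensional polyhedra with at most six faces, and four types of configurations in them;
- a study of four-dimensional faces, to control the triangular bipyramids.

These steps are outlined in [10], with details left to [6] and [12]. We know of no other proof of the general theorem.

None of these steps is used below. We keep Vinberg's plane angles and choose a height function on $\gamma$. The figure of each vertex is a product of simplices. If all the factors are small, the vertex is the top or the bottom of almost every polygon through it (Lemma 1.3.1). If some factors are large, the figure has many triangles, and the hypothesis on edges forces many angles to carry no weight (Lemma 1.4.3). One number $s$ measures both effects, and a quadratic inequality in $s$ finishes the proof.

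The closest earlier work concerns Coxeter polyhedra of finite volume. Guo and Zheng [5] extended the count of plane angles to infinite vertices, estimated the resulting terms by the dimensions of the simplex factors, and proved $\dim\le81$. Kolpakov [7] obtains $\dim\le57$. He starts from an incidence inequality proved by counting heights, which he quotes in [7, Sect. 3.1] from a companion text. Our height count, combined with (1.1) below, amounts to a slightly weaker form of that inequality. So the global count is not new.

The local estimates of [5] and [7] use the classification of Coxeter diagrams and finite computations. No such classification exists for arbitrary acute angles. Our contribution is the local estimate that replaces it: Lemma 1.4.3 and its combination with Lemma 1.3.1.

Among the other ingredients, Lemma 1.4.2 is Vinberg's argument [13], and height functions were used in this subject by Khovanskii [6]. Lemma 1.3.1 is an analogue of O'Neil's estimate for the cube [11]. Its proof combines the usual bound for the total influence of a monotone Boolean function with the symmetric chains of [3].

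The proof of the main theorem is complete in §1. In §2 and §3 we deduce its versions for polyhedra of infinite volume and for surfaces. These two sections condense the reductions of [10].

## §1. Polyhedra with acute angles and the main theorem

### 1.1. Notation and classical facts

Let $\Phi$ be a real vector space with a symmetric bilinear form of signature $(1,\dim\Phi-1)$. The Lobachevsky space $\mathcal L$ consists of the rays in one half of the cone $x^2>0$. In the Klein model its closure $\overline{\mathcal L}$ is a Euclidean ball. Points of $\mathcal L$ are called *finite*, and points of the boundary sphere *infinite*. For $\delta^2<0$ put $\mathcal H_\delta=\{x\in\overline{\mathcal L}: x\cdot\delta=0\}$.

Throughout,
$$\mathcal M=\{x\in\overline{\mathcal L}:\ x\cdot\delta\ge0\ \text{ for all }\delta\in P(\mathcal M)\}$$
is a convex polyhedron with non-empty interior, locally finite in $\mathcal L$. The set $P(\mathcal M)$ contains one normal for each facet. We assume that $\mathcal M$ has *acute angles*: $\delta\cdot\delta'\ge0$ for distinct $\delta,\delta'\in P(\mathcal M)$.

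Faces include their infinite points, and $\mathcal M$ counts as a face. A face is *elliptic* if it has a finite point and is the convex hull of finitely many points. For a face $\gamma$ put
$$P(\gamma^\perp)=\{\delta\in P(\mathcal M):\gamma\subset\mathcal H_\delta\},\qquad P(\gamma,\mathcal M)=\{\delta\in P(\mathcal M):\gamma\cap\mathcal H_\delta\ne\emptyset\}.$$

The *Gram graph* $\Gamma(T)$ of $T\subset P(\mathcal M)$ joins $\delta$ and $\delta'$ when $\delta\cdot\delta'>0$. The set $T$ is *elliptic* if its Gram matrix is negative definite, *hyperbolic* if its span contains a vector of positive square, and *Lanner* if it is minimal hyperbolic.

The following facts are classical (see [2], [4], [14]). We include the argument because $P(\mathcal M)$ may be infinite.

**Lemma 1.1.1.**

*(i) If a face $\beta$ has a finite point, then $P(\beta^\perp)$ is elliptic and has $\operatorname{codim}\beta$ elements.*

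*(ii) A finite set $T\subset P(\mathcal M)$ is non-hyperbolic if and only if the hyperplanes $\mathcal H_\delta$, $\delta\in T$, have a common point in $\mathcal M$.*

*(iii) The tangent cone of an elliptic face at any vertex is a cone over a product of simplices.*

*Proof.* Fix $h$ in the interior of $\mathcal M$, so that $h\cdot\delta>0$ for all $\delta\in P(\mathcal M)$.

(i) The normals orthogonal to a finite point of $\mathcal M$ lie in a negative definite subspace. Suppose they satisfy a linear relation. Write it as $y=\sum_At_\delta\delta=\sum_Bt_\delta\delta$, with $A,B$ disjoint and all $t_\delta>0$. Then $y^2\ge0$, so $y=0$, contrary to $y\cdot h>0$. Hence near a finite point $\mathcal M$ is the product of a simplicial cone and a linear space. This gives (i), and also (iii) for finite vertices.

(ii) The orthogonal complement of a point of $\overline{\mathcal L}$ is negative semidefinite. Conversely, let $T$ be non-hyperbolic, and consider the vectors $y=\sum_Tt_\delta\delta$ with all $t_\delta\ge0$. If a non-trivial such combination has $y^2=0$, it is orthogonal to $T$ and is an infinite point of $\mathcal M$.

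Otherwise $(h+y)^2$ attains a maximum. There every $t_\delta$ is positive, since $t_\delta=0$ would give $(h+y)\cdot\delta>0$. So $h+y$ is orthogonal to $T$, and it is a finite point of $\mathcal M$.

(iii) Projection along a normal $e$ adds $(e\cdot\delta)(e\cdot\delta')/(-e^2)\ge0$ to $\delta\cdot\delta'$, so faces have acute angles. At an infinite vertex $c$, view the tangent cone in $\Phi/\mathbb Rc$. Its flat section $x\cdot c=1$ is the horospherical section, a compact Euclidean polytope with dihedral angles at most $\pi/2$. Every such polytope is a direct product of simplices (Coxeter [4]). $\blacksquare$

### 1.2. The main theorem

**Theorem 1.2.1.** *Let $\gamma$ be an elliptic face of $\mathcal M$, and let $Q=P(\gamma^\perp)$. Suppose that an integer $d\ge0$ and a real number $C\ge0$ satisfy the following conditions.*

*(a) We have $\operatorname{diam}\Gamma(L)\le d$ for each Lanner set $L\subset P(\gamma,\mathcal M)$ such that $\#(L-Q)\ge2$ and $Q\cup L'$ is non-hyperbolic for every proper subset $L'$ of $L-Q$.*

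*(b) If $\mathcal E$ is elliptic, $Q\subset\mathcal E\subset P(\gamma,\mathcal M)$ and $\#\mathcal E=\dim\mathcal L-1$, then at most $C\,\#(\mathcal E-Q)$ unordered pairs of distinct elements of $\mathcal E-Q$ are at distance $\le2d+1$ in $\Gamma(\mathcal E)$.*

*Then $\dim\gamma<19C+21$.*

The two inequalities in condition (b) of [10, Theorem 1.4.0] add up to our (b) with $C=C_1+C_2$. That theorem follows, because
$$19(C_1+C_2)+21<96C_1+32C_2+68 .$$
The case $\gamma=\mathcal M$ gives [10, Lemma 1 and Theorem 1.4.1].

*Remark 1.2.2.* In [10], condition (a) is printed with $L'$ running over the proper subsets of $L$ rather than of $L-Q$. Taken literally, this would exempt every $L$ that meets $Q$, although the proofs there apply (a) to such sets.

The correction is necessary. In every dimension there is a compact simplex with acute angles whose Gram graph is a path. For a facet $\gamma$ of this simplex the literal condition is vacuous, while (b) holds with $d=1$, $C_1=1$, $C_2=2$. For $Q=\emptyset$ the two wordings agree.

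### 1.3. Cutting a product of simplices

Let $\Lambda=\Delta^{r_1}\times\dots\times\Delta^{r_q}$, with all $r_i\ge1$. Put
$$r=\sum r_i,\qquad V=\prod(r_i+1),\qquad s=\Big(1+\sum r_i(r_i+2)\Big)^{1/2}.$$
Then $r_i\le s\le r+1$. The polytope $\Lambda$ has $V$ vertices and $rV/2$ edges. Of these edges, $r_iV/2$ are parallel to the $i$-th factor, and each of those lies in $r_i-1$ triangular faces.

**Lemma 1.3.1.** *An affine function $f$ which vanishes at no vertex of $\Lambda$ changes sign on at most $sV/4$ edges.*

*Proof.* The function $f$ is a sum of functions on the factors. Number the vertices of the $i$-th factor $0,\dots,r_i$ so that the $i$-th summand is non-decreasing. Direct each edge of $\Lambda$ towards the larger number; then $f$ does not decrease along edges.

At a vertex $x=(x_1,\dots,x_q)$, the in-degree minus the out-degree is $X(x)=\sum(2x_i-r_i)$. So the number $\mu$ of edges on which $f$ changes sign satisfies
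$$2\mu=\sum_{x\to y}\big(\operatorname{sgn}f(y)-\operatorname{sgn}f(x)\big)=\sum_xX(x)\operatorname{sgn}f(x)\le\sum_x|X(x)|.\tag{1.1}$$

Call the sequence $1-m,\,3-m,\,\dots,\,m-1$ a *string* of length $m$. Its mean is $0$, its mean square is $(m^2-1)/3$, and the sum of its absolute values is at most $m^2/2$.

The addition table of two strings splits into strings: remove the first row together with the last column, and repeat. By induction on $q$, the $V$ values of $X$, counted with multiplicity, split into strings of lengths $m_1,m_2,\dots$.

The summands $2x_i-r_i$ run independently over strings of lengths $r_i+1$. Hence the mean of $X^2$ is $\sum r_i(r_i+2)/3=(s^2-1)/3$. It follows that
$$\sum m_j=V,\qquad \sum m_j^3=V+3\sum_x X(x)^2=s^2V .$$
By (1.1) and the Cauchy–Schwarz inequality, $4\mu\le\sum m_j^2\le sV$. $\blacksquare$

### 1.4. The proof of Theorem 1.2.1

Put $r=\dim\gamma-1$. We may assume $r\ge7$. We regard $\gamma$ as a Euclidean polytope in the Klein model.

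Every face of $\gamma$ of positive dimension has finite points. Let $\beta$ be such a face, and suppose it is a facet of a face $\beta'$. By Lemma 1.1.1(i), $P(\beta^\perp)$ consists of $P(\beta'^\perp)$ and one more element. We call this element the *normal of $\beta$ in $\beta'$*. Its hyperplane meets $\beta'$ exactly in $\beta$.

Say that two elements of a set $T\subset P(\mathcal M)$ are *near in $T$* if their distance in $\Gamma(T)$ is at most $2d+1$.

An *angle* is a pair $(v,F)$, where $F$ is a two-dimensional face of $\gamma$ and $v$ is a vertex of $F$, finite or infinite. Let $\delta,\delta'$ be the normals in $F$ of the two sides through $v$. The angle is *short* if $\delta,\delta'$ are near in $P(F^\perp)\cup\{\delta,\delta'\}$, and *long* otherwise.

**Lemma 1.4.1.** *Take three elements of $T$, and suppose that $j$ of the three pairs they form are near in $T$. Then at least $\min(j,2)\ge2j/3$ of these pairs remain near when the third element is deleted from $T$.*

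*Proof.* Call the elements $a,b,c$. If all $j$ pairs remain near, we are done. Otherwise, say, $a$ and $c$ are near and a shortest path between them passes through $b$. Its two parts show that both $\{a,b\}$ and $\{b,c\}$ remain near. $\blacksquare$

**Lemma 1.4.2** (Vinberg). *A two-dimensional face $F$ of $\gamma$ with $k$ sides has at least $5-k$ short angles.*

*Proof.* Only $k=3$ and $k=4$ need proof. Let $S=P(F^\perp)$, and let $\delta_1,\dots,\delta_k$ be the normals of the consecutive sides. Let $I$ be the set of all three normals if $k=3$, or of the normals of two opposite sides if $k=4$.

By Lemma 1.1.1(ii), the set $S\cup I$ is hyperbolic, and each of its hyperbolic subsets contains $I$. Choose $W$ minimal among the hyperbolic sets with $Q\subset W\subset S\cup I$, and choose a Lanner set $L\subset W$. Then $I\subset L$ and $Q\cup L=W$. By the minimality of $W$, condition (a) applies, so $\operatorname{diam}\Gamma(L)\le d$.

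If $k=3$, the three normals are therefore pairwise near in $S\cup I$. Lemma 1.4.1 gives two short angles.

If $k=4$, we obtain Lanner sets $L\supset\{\delta_1,\delta_3\}$ and $L^*\supset\{\delta_2,\delta_4\}$ of diameter at most $d$. They are not orthogonal, since the form has only one positive square. So they meet or are joined by an edge. A shortest path from $\{\delta_1,\delta_3\}$ to $\{\delta_2,\delta_4\}$ in $\Gamma(L\cup L^*)$ thus has length at most $2d+1$, and its inner vertices lie in $S$. Its ends give a short angle. $\blacksquare$

Let $v$ be a vertex of $\gamma$. By Lemma 1.1.1(iii), the tangent cone at $v$ is a cone over a product of simplices $\Lambda$ of dimension $r$. We use the notation of Sect. 1.3 for $\Lambda$. The vertices of $\Lambda$ correspond to the edges of $\gamma$ at $v$, and the edges of $\Lambda$ correspond to the angles at $v$. Write the number of long angles at $v$ as $uV/2$.

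**Lemma 1.4.3.** *At every vertex of $\gamma$ we have $s^2\le su+3(C+1)r+1$.*

*Proof.* A triangular face of $\Lambda$ corresponds to a three-dimensional face $B$ of $\gamma$ with exactly three facets $F_1,F_2,F_3$ through $v$. Let $\delta_1,\delta_2,\delta_3$ be their normals in $B$; none of them lies in $Q$. Put $T=P(B^\perp)\cup\{\delta_1,\delta_2,\delta_3\}$. For any order of the indices:

- the angle $(v,F_3)$ is short exactly when $\delta_1,\delta_2$ are near in $T$;
- $T-\{\delta_3\}=P(e^\perp)$, where $e$ is the edge $F_1\cap F_2$ of $\gamma$.

Call $(e,\{\delta,\delta'\})$ a *marked edge* if $e$ is an edge of $\gamma$ at $v$ and $\delta,\delta'$ are distinct elements of $P(e^\perp)-Q$ which are near in $P(e^\perp)$. There are $V$ edges at $v$, and $\#(P(e^\perp)-Q)=r$ for each. So by (b) there are at most $CrV$ marked edges.

By Lemma 1.4.1, a triangle of $\Lambda$ with $j$ short sides yields at least $2j/3$ marked edges. Different triangles yield different marked edges, since $P(B^\perp)=P(e^\perp)-\{\delta,\delta'\}$. Hence there are at most $\frac32CrV$ pairs consisting of a triangle of $\Lambda$ and a short side of it.

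Each long edge of $\Lambda$ lies in at most $\max(r_i-1)\le s$ triangles. Counting all pairs consisting of a triangle and one of its sides, we get
$$\frac V2\sum r_i(r_i-1)\le\frac32CrV+s\cdot\frac{uV}2 .$$
It remains to note that $\sum r_i(r_i-1)=s^2-3r-1$. $\blacksquare$

*End of the proof of Theorem 1.2.1.* Choose an affine function $f$ with distinct values at the vertices of $\gamma$. Call an angle $(v,F)$ *middle* if $v$ is neither the highest nor the lowest vertex of $F$. Equivalently, $f-f(v)$ changes sign on the corresponding edge of $\Lambda$.

A face with $k$ sides has $k-2$ middle angles. By Lemma 1.4.2 it has at most $2k-5$ long angles. Since $5(k-2)=k+2(2k-5)$, the angles of each two-dimensional face satisfy
$$5\,\#\{\text{middle angles}\}\ \ge\ \#\{\text{all angles}\}+2\,\#\{\text{long angles}\}.$$
Sum this over the faces and regroup the angles by vertices. The same inequality must then hold for the angles at some vertex $v$. At that vertex, Lemma 1.3.1 gives
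$$\tfrac52\,s\ge r+2u.\tag{1.2}$$

In particular $2r/5\le s\le r+1$, so $|s-r|\le3r/5$. By (1.2) and Lemma 1.4.3,
$$\frac{4r^2}{25}\le\frac{r^2-(s-r)^2}{4}=s\Big(\frac r2-\frac s4\Big)\le s(s-u)\le3(C+1)r+1 .$$
Thus $r\le\frac{75}{4}(C+1)+\frac{25}{4r}<19C+20$, and $\dim\gamma=r+1<19C+21$. $\blacksquare$

## §2. Parabolic and hyperbolic polyhedra

Let $\dim\mathcal L\ge2$. We consider a set $Z$ of infinite points, with a number $t$, of one of three kinds:

- $Z=\emptyset$ and $t=0$;
- $Z$ is one point and $t=1$;
- $Z$ is the set of infinite points of a subspace $\mathcal T$ with $0<\dim\mathcal T<\dim\mathcal L$, and $t=\dim\mathcal T$.

Say that $\mathcal M$ is *elliptic outside $Z$* if near each point of $\mathcal M-Z$ it coincides with an elliptic polyhedron.

The *parabolic* and *hyperbolic* polyhedra of [10] have this property, with $Z$ of the second and third kind respectively. Indeed, their definitions require the non-degenerate intersections of $\mathcal M$ with certain sets to be elliptic. These sets are the cones from $Z$ over polytopes in a horosphere, or the orthogonal cylinders over compact polytopes in $\mathcal T$. Every point of $\overline{\mathcal L}-Z$ has such a set as a neighbourhood.

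**Lemma 2.1.** *If $\mathcal M$ is elliptic outside $Z$, it has an elliptic face $\gamma$ of codimension at most $t$ such that no $\mathcal H_\delta$ with $\delta\in P(\gamma^\perp)$ contains $Z$.*

*Proof.* A face disjoint from $Z$ is compact and locally a polytope, so it is a polytope. This settles the case $Z=\emptyset$.

Write $[\beta]$ for the span of a face $\beta$ in $\overline{\mathcal L}$. Suppose that $\dim\beta\ge2$ and that the sphere at infinity of $[\beta]$ is not contained in $Z$. The infinite points of $\mathcal M$ outside $Z$ are isolated, so

$(*)$ $\beta$ contains no non-empty open subset of that sphere.

Hence for each $p\in Z\cap[\beta]$, some facet of $\beta$ has a span missing $p$. Otherwise $\beta$ would be a union of lines through $p$, contrary to $(*)$.

Start with $\beta=\mathcal M$, and pass to such a facet as long as $Z\cap[\beta]$ has more than two points. Each step lowers by one both $\dim\beta$ and the dimension of the intersection of the projective spans of $Z$ and $\beta$. So there are at most $t-1$ steps, and $(*)$ persists.

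Now $Z\cap[\beta]$ has at most two points. If it is empty, take $\gamma=\beta$. If not, and the span of some facet misses it, take that facet.

In the remaining case, the span of every facet of $\beta$ contains one of these points. Only finitely many $\mathcal H_\delta$ pass through an infinite point $c$, because their normals make pairwise angles at least $\pi/2$ in the Euclidean space $c^\perp/\mathbb Rc$. So $\beta$ has finitely many facets, and by $(*)$ it is elliptic. Take any facet whose span misses one of the points.

Each hyperplane used misses a point of $Z$. By Lemma 1.1.1(i), their normals make up $P(\gamma^\perp)$. $\blacksquare$

Applying Theorem 1.2.1 to this face, we obtain the following.

**Theorem 2.2.** *Let $\mathcal M$ be elliptic outside $Z$, and let (a) and (b) hold for a face $\gamma$ as in Lemma 2.1. Then $\dim\mathcal L<19C+21+t$.*

This contains [10, Theorems 1.4.2′ and 1.4.3′]. Theorems 1.4.2 and 1.4.3 of [10] replace the graph distance $\rho$ by a distance $\rho_Q$ which does not count the vertices in $Q$. Since $1\le\rho_Q\le\rho$ on distinct elements outside $Q$, their hypotheses also imply (b) with $C=C_1+C_2$. So they follow as well.

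*Remark 2.3.* For reflection groups one may take $d=8$ and $C=17$, as in [10, §2]. The constant $1056$ of [10, Theorem 2.3] then becomes $344$. For Coxeter polyhedra of finite volume, the specialised bounds of [5] and [7] are much better.

## §3. Application to algebraic surfaces

Let $Y$ be a non-singular projective surface over an algebraically closed field, with Picard number $\rho(Y)\ge3$. Assume that $-K$ is pseudo-effective and not numerically trivial. (In the excluded cases $\rho(Y)\le2$ and $K\equiv0$, the bounds below are trivial.) Let
$$-K\equiv P+\sum_{i=1}^n\alpha_iF_i,\qquad\alpha_i>0,$$
be the Zariski decomposition.

Take $\Phi=\operatorname{NS}(Y)\otimes\mathbb R$. The set $\operatorname{Exc}(Y)$ of irreducible curves of negative square cuts out the set $\mathcal M(Y)\subset\overline{\mathcal L}$ of nef rays. Distinct curves have non-negative intersection, so the angles are acute.

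Let $Z$ be the set of infinite points orthogonal to $P$ and to all the $F_i$. It is of one of the kinds listed in §2. We have $t=0$ if $P^2>0$; $t=1$ if $P^2=0$ and $P\not\equiv0$; and $t=\rho(Y)-1-n$ if $P\equiv0$.

**Proposition 3.1.** *The polyhedron $\mathcal M(Y)$ is locally finite and elliptic outside $Z$.*

*Proof.* Let $E\in\operatorname{Exc}(Y)$ differ from the $F_i$. Then $-K\cdot E\ge0$, so by adjunction $E$ is a smooth rational curve with $(E^2,-K\cdot E)=(-1,1)$ or $(-2,0)$. In particular, $E\cdot P$ and all $\alpha_iE\cdot F_i$ lie in $[0,1]$.

Let $H$ be ample. Suppose that points $x_j\in\mathcal H_{E_j}$, with distinct $E_j$, converge to $x$. By the Hodge index theorem and the discreteness of $\operatorname{NS}(Y)$, we have $E_j\cdot H\to\infty$. So a subsequence of $E_j/(E_j\cdot H)$ converges to a point $c\in Z$. Since $c\cdot x=0$, we get $x=c$. Thus the hyperplanes are locally finite in $\overline{\mathcal L}-Z$.

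It remains to consider an infinite point $x\in\mathcal M(Y)-Z$. There $K\cdot x<0$. Near $x$, the set $\mathcal M(Y)$ is the intersection of the ball with a small Euclidean polytope on which $K$ is negative. We claim that this polytope lies in the ball.

If it did not, an open piece of the sphere would consist of nef rays $c$ with $K\cdot c<0$. The Mori cone $\overline{NE}(Y)$ contains the cone over the ball and is supported by each hyperplane $c^\perp$. So the two cones coincide near these rays, and all these rays are extremal. But by Mori's cone theorem [8], only countably many extremal rays have negative intersection with $K$. $\blacksquare$

**Theorem 3.2.** *Suppose that all Lanner subsets of $\operatorname{Exc}(Y)$ have diameter at most $d$. Suppose also that the estimate in (b) holds for all elliptic sets $Q\subset\mathcal E\subset\operatorname{Exc}(Y)$ with $\#\mathcal E=\rho(Y)-2$ and with $Q$ as specified below.*

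1. *Let $P^2>0$, with $Q=\emptyset$. Then $\rho(Y)<19C+22$.*
2. *Let $P^2=0$ and $P\not\equiv0$, with $Q=\{E\}$ for any smooth rational $(-1)$-curve $E$ such that $E\cdot P>0$. Then $\rho(Y)<19C+23$.*
3. *Let $P\equiv0$, with $Q$ any set of at most $\rho(Y)-1-n$ smooth rational $(-1)$- or $(-2)$-curves other than the $F_i$. Then $n<19C+21$.*

*Proof.* Proposition 3.1 and Lemma 2.1 give an elliptic face $\gamma$. The set $Q=P(\gamma^\perp)$ has at most $t$ elements, and none of their hyperplanes contains $Z$. So $Q$ contains no $F_i$, and by adjunction it has the specified form. Apply Theorem 2.2 with $\dim\mathcal L=\rho(Y)-1$. $\blacksquare$

With $C=C_1+C_2$, this gives Theorems 3.4–3.6, 3.5′ and 3.6′ of [10] with smaller constants.
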